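\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bc}{{\mathbb C}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\hh}{\tilde{h}}
\newcommand{\calt}{{\mathcal T}}

\begin{document}

\title{The link of $\{f(x,y)+z^n=0\}$ and its Seifert pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an irreducible plane curve singularity. Mendris and N\'emethi
proved that, outside two explicit families, the link of $f(x,y)+z^n$
determines $n$ and the Newton pairs of $f$, and that inside these families
the Milnor number removes the ambiguity. We give a short proof which
constructs no resolution. It uses the base orbifolds of the Seifert pieces
of the link, and $2\times 2$ determinants on the tori between them. It also
decides exactly which members of the two families have the same link.
\end{abstract}

\maketitle

\section{Introduction.}

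Since Mumford's topological criterion for smoothness \cite{Mu}, one of the
guiding questions about normal surface singularities has been how much of a
germ is remembered by its link. For suspensions $f(x,y)+z^n$ one may ask
whether the link remembers $n$ and the topology of $f$. Laufer \cite{La}
studied this for $n=2$, and Pichon \cite{Pi} showed that a given link has
only finitely many such realizations. For irreducible $f$ the question was
answered by Mendris and N\'emethi \cite{MN}. The aim of this article is a
simpler proof of their result.

Let $f:(\bc^2,0)\to(\bc,0)$ be an irreducible singular germ with Newton
pairs $\{(p_k,q_k)\}_{k=1}^s$. Thus $p_k\geq 2$ and $q_k\geq 1$ are coprime,
and $q_1>p_1$. It is equivalent to know the pairs $(p_k,a_k)$, also coprime,
where
\begin{equation}\label{eq:a}
a_1=q_1,\qquad a_{k+1}=q_{k+1}+a_kp_kp_{k+1}.
\end{equation}
Fix $n\geq 2$ and let $L$ be the link of $\{f(x,y)+z^n=0\}$. The two
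exceptional families are:
\begin{itemize}
\item[S1:] $s=1$, and $n=l\,p_1q_1$ for some integer $l$;
\item[S2:] $s=2$, $\gcd(n,a_2)=1$, and $n=l\,p_1q_1\gcd(n,p_2)$ for some
integer $l$.
\end{itemize}

\vspace{2mm}

\noindent {\bf Theorem 1.} \cite{MN} {\em The link $L$ determines $s$, and
whether $(f,n)$ belongs to S1, to S2, or to neither. In the last case, which
includes all rational homology sphere links, $L$ determines the Newton pairs
of $f$ and $n$ (for $s=1$, up to a permutation of $p_1,q_1,n$). In S1 and S2
they are determined by $L$ and the Milnor number of $f+z^n$.}

\vspace{2mm}

The full statement is in \ref{main}. We add some comments on the proof and
on its sources.

\vspace{2mm}

(1) The proof in \cite{MN} builds a resolution graph by a cyclic covering
algorithm, computes the determinants of its Hirzebruch--Jung strings and of
certain larger subgraphs, follows the graph through its blow downs, and then
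reconstructs the data in eleven steps. We work with the 3-manifold directly.
Two formulae for the fibers on a torus (\ref{dec}) replace the graph and its
determinants, and the sign of an Euler characteristic (\ref{can}) replaces
the blow downs. One inequality (\ref{root}) then orders the pieces, and one
lemma (\ref{read}) reads each of them, whatever its position. The only deep
input is the classical uniqueness of the decomposition into Seifert pieces.
It also underlies Neumann's theorem \cite{Ne}, by which \cite{MN} passes from
the link to the graph.

(2) The decomposition of $L$ is not new. It is used by Neumann and Wahl
\cite{NW} and by N\'emethi and Nicolaescu \cite{NN}; see also \cite{Pi}.
Gordon and Lidman \cite{GL} describe it for cable knots, including the
special case \ref{P}. We derive it again, in the form we need. For $s=1$ and
fixed $n$, the recovery of a torus knot from Seifert invariants can also be
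found in \cite{Pa}.

(3) From \cite{MN} we take the idea of separating the two kinds of ends by a
numerical inequality: our $\beta$ is a variant of theirs whose definition
needs no cases. Lemma \ref{read} extends to all the pieces their way of
reading the exponents of a Brieskorn manifold. The numerical examples and
the use of the Milnor number in section 5, and part of the notation, are
theirs as well.

(4) In S2, the article \cite{MN} identifies the only possible second
realization of a link, but omits the discussion of when it actually occurs.
We settle this in \ref{S2}: the coincidences come from exchanging $y$ and $z$
in a Brieskorn manifold.

\vspace{2mm}

The multiplicity of $f+z^n$ is $\min(n,p_1\cdots p_s)$, which for $s=1$ equals
$\min(p_1,q_1,n)$. The Milnor number is an invariant of the pair $(S^5,L)$.
Hence, as in \cite{MN}, one obtains:

\vspace{2mm}

\noindent {\bf Corollary 1.} {\em Among the germs $f+z^n$ with $f$
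irreducible, the embedded topological type determines the multiplicity.}

\vspace{2mm}

\noindent Sampaio \cite{Sa} recently proved this corollary by a different
method. His argument uses the monodromy of the embedded germ and does not
address Theorem 1.

\section{Seifert manifolds and algebraic knots}

\subsection{Definitions.}\label{defs}
All Seifert manifolds below are compact and oriented, with orientable base.
The base of such a manifold $P$ is an orbifold, with one cone point for each
exceptional fiber. If it has genus $g$, $b$ boundary circles, and cone points
of orders $\alpha_1,\dots,\alpha_r\geq 2$, we set
$$\kappa(P):=2g-2+b+r,\qquad \chi(P):=-\kappa(P)+\sum_i 1/\alpha_i.$$
The second number is the orbifold Euler characteristic. If $\chi(P)<0$, then
$\kappa(P)\geq 1$.

For two homology classes $u,v$ on a torus, $\Delta(u,v)$ is the absolute
value of their intersection number. If a compact oriented 3-manifold $Y$ is
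bounded by a single torus, the kernel of $H_1(\partial Y,\bq)\to H_1(Y,\bq)$
is a line. Its primitive integral generator, unique up to sign, is the
{\em longitude} of $Y$.

\subsection{Facts.}\label{facts} (\cite{Wa}; see also \cite[Ch. VI]{Ja} and
\cite[1.5, 1.6]{AFW}.)

{\em (a) A closed Seifert manifold is a lens space (we include $S^3$ and
$S^1\times S^2$) if and only if its base is a sphere with at most two cone
points. Otherwise the underlying manifold determines the base orbifold.

(b) Suppose that a non-empty family of disjoint tori cuts a closed oriented
3-manifold into Seifert pieces with $\chi<0$, and that on each torus the
fibers of the two sides satisfy $\Delta\neq 0$. Then the manifold is not
Seifert, and the tori and the fibrations of the pieces are unique up to
isotopy.}

We call the decomposition in (b) {\em canonical}.

\subsection{Example. Brieskorn manifolds.}\label{br} (Cf. \cite{OW}.)
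Let $a,p\geq 2$ be coprime, let $n\geq 1$, and let $\Sigma(a,p,n)$ be the link
of $\{x^a+y^p+z^n=0\}$. Put
$$h=\gcd(p,n),\quad \hh=\gcd(a,n),\quad N=h\hh=\gcd(ap,n),$$
$$a'=a/\hh,\quad p'=p/h,\quad n'=n/N.$$
The circle acts on $\Sigma(a,p,n)$ with weights $(pn',an',a'p')$. Forgetting
$z$ gives the $n$-fold cyclic covering of $S^3$ branched along the torus knot
$\{x^a+y^p=0\}$. It maps orbits onto orbits of the action with weights
$(p,a)$.

Notice that $a'$ is prime to $hn'$ and $p'$ is prime to $\hh n'$. In
particular, $a',p',n'$ are pairwise coprime, and the action is free where
$xyz\neq 0$. The remaining orbits form three {\em families}. The {\em size}
of a family is its number of orbits. Its {\em order} is that of the isotropy
groups, i.e. the gcd of the other two weights:
$$\begin{array}{c|ccc}
\mbox{family} & x=0 & y=0 & z=0\\ \hline
\mbox{size} & h & \hh & 1\\
\mbox{order} & a' & p' & n'\\
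\mbox{exponent} & a & p & n
\end{array}$$
In each column
\begin{equation}\label{eq:exp}
\mbox{exponent}=\mbox{order}\cdot N/\mbox{size}.
\end{equation}
On $\{xyz\neq 0\}$ the map $(x^a,y^p,z^n)$ has degree $apn$ and wraps each
orbit $apn'$ times around its image. Hence the base, with the three families
deleted, is an $N$-fold unbranched covering of a sphere with three punctures.
So its genus $g$ satisfies
\begin{equation}\label{eq:g}
2g-2+(h+\hh+1)=N,\qquad\mbox{that is,}\qquad 2g=(h-1)(\hh-1).
\end{equation}

\subsection{Example. Irreducible plane curve singularities.}\label{knot}
(See \cite{EN}.) The link of $f$ is the last of the following knots
$K_1,\dots,K_s$. The first is the torus knot $\{x^{a_1}+y^{p_1}=0\}$. Let
$V_k$ be a thin tubular neighborhood of $K_k$, with standard meridian and
longitude $\bar m_k,\bar\lambda_k$. Then $K_{k+1}$ is the curve
$a_{k+1}\bar m_k+p_{k+1}\bar\lambda_k$ of $\partial V_k$, pushed into the
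interior of $V_k$. The manifold $L$ is the $n$-fold cyclic covering of $S^3$
branched along $K_s$.

The Milnor number of $f+z^n$ is $\mu=(n-1)\mu_s$, where $\mu_k$ is twice the
genus of $K_k$:
\begin{equation}\label{eq:mu}
\mu_0=0,\qquad \mu_k=p_k\mu_{k-1}+(p_k-1)(a_k-1).
\end{equation}

\section{The Seifert pieces of $\{f(x,y)+z^n=0\}$.}

Set $n_s:=n$ and $n_{k-1}:=n_k/\gcd(p_k,n_k)$. The numbers attached in
\ref{br} to $\Sigma_k:=\Sigma(a_k,p_k,n_k)$ receive the index $k$; e.g.
$n_k=h_kn_{k-1}$.

Let $X_k$ be the $n_k$-fold cyclic covering of the exterior of $K_k$. Its
boundary is one torus, with a basis $m_k,\lambda_k$ lying over
$n_k\bar m_k,\bar\lambda_k$. A Seifert surface of $K_k$ lifts to $X_k$, so
$\lambda_k$ is the longitude of $X_k$. One obtains $L$ from $X_s$ by attaching
a solid torus with meridian $m_s$.

\subsection{Proposition.}\label{dec} {\em $L$ is a union of Seifert pieces,
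glued along tori according to a rooted tree. The root has level $s$, and each
piece of level $k\geq 2$ has $h_k$ children, of level $k-1$.

(a) A piece $P_k$ of level $k$ is obtained from $\Sigma_k$ by removing fibered
neighborhoods of the $x$-family if $k>1$, and of the $z$-family if $k<s$. The
former are replaced by the children, the latter by the parent.

(b) For $k<s$, the piece $P_k$ and its descendants form a copy of $X_k$. On
$\partial X_k$ the oriented fibers $\phi_k$ of $P_k$ and $\psi_k$ of its parent
are
$$\phi_k=\frac{a_kp_k\,m_k+n_k\,\lambda_k}{N_k},\qquad
\psi_k=\frac{a_{k+1}\,m_k+n_kp_{k+1}\,\lambda_k}{\hh_{k+1}}.$$
The first formula holds for $k=s$ too.

(c) If $s\geq 2$, the oriented boundary of the surface
$\{\arg x=0\}\subset P_s$ consists of one curve $m_{s-1}$ on each boundary
torus.}

\begin{proof}
The covering $X_k$ is defined by the linking number with $K_k$ modulo $n_k$.
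By \ref{br}, $X_1$ is $\Sigma_1$ with the $z$-family removed. For $k\geq 2$, cut
the exterior of $K_k$ along $\partial V_{k-1}$.

Outside $V_{k-1}$, the linking number with $K_k$ is $p_k$ times the linking
number with $K_{k-1}$. So this part is covered by $h_k$ copies of $X_{k-1}$.

Next, identify $V_{k-1}$ with the complement in $S^3$ of a fibered neighborhood
of $\{x=0\}$, in such a way that the meridian and longitude are preserved and
$K_k$ becomes $\{x^{a_k}+y^{p_k}=0\}$. Linking numbers of curves in $V_{k-1}$ do
not change. So this part is covered by $\Sigma_k$ with the $x$- and
$z$-families removed. Passing from $X_s$ to $L$ restores the $z$-family of
$\Sigma_s$. By induction we get the tree, (a), and the first claim of (b). We
also get (c), since $\{\arg x=0\}$ is the preimage of a meridian disc of
$V_{s-1}$.

On $\partial V_k$, the fiber $\phi_k$ covers $a_kp_k\bar m_k+\bar\lambda_k$,
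because two generic orbits in $S^3$ have linking number $a_kp_k$. The fiber
$\psi_k$ covers $a_{k+1}\bar m_k+p_{k+1}\bar\lambda_k$. Thus $\phi_k$ and
$\psi_k$ are the primitive vectors in the directions of the two numerators in
(b). Finally, $\gcd(a_kp_k,n_k)=N_k$, and
$\gcd(a_{k+1},n_kp_{k+1})=\gcd(a_{k+1},n_{k+1}p'_{k+1})=\hh_{k+1}$.
\end{proof}

Taking determinants in (b), we find for $k<s$:
\begin{gather}
\Delta(\lambda_k,\phi_k)=a_kp_k/N_k,\qquad
\Delta(\lambda_k,\psi_k)=a_{k+1}/\hh_{k+1},\label{eq:long}\\
N_{k+1}\,\Delta(\phi_k,\psi_k)=\frac{n_{k+1}}{N_k}\,
(a_{k+1}-a_kp_kp_{k+1})>0.\label{eq:fib}
\end{gather}

\subsection{The P-case.}\label{P} Following \cite{MN}, we use this name when
$n=p_s=2$; here we also require $s\geq 2$. Then $h_s=2$ and
$\hh_s=p_s'=n_s'=n_{s-1}=1$. The base of $P_s$ is an annulus without cone
points, so $P_s$ is a torus times an interval. Mark the classes coming from
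one of its ends by a star, and omit the index $s-1$. In $H_1(P_s,\bz)$ we have
$m^*=-m$ by \ref{dec}(c). Also $\psi^*=\psi$, that is,
$a_sm^*+2\lambda^*=a_sm+2\lambda$. Writing $b=a_{s-1}p_{s-1}$, we obtain
$$\lambda^*=a_sm+\lambda,\qquad \phi=bm+\lambda,\qquad
\phi^*=(a_s-b)m+\lambda.$$
Therefore
\begin{equation}\label{eq:P}
\Delta(\lambda,\lambda^*)=a_s,\qquad \Delta(\lambda,\phi^*)=a_s-b,\qquad
\Delta(\phi,\phi^*)=a_s-2b=q_s>0.
\end{equation}
In the P-case we shrink $P_s$ to a torus and no longer count it as a piece.
The root of the tree then becomes the midpoint of an edge.

\subsection{Corollary.}\label{can} {\em $L$ is a Seifert manifold if and only
if $s=1$. For $s\geq 2$ the above decomposition is the canonical one.}

\begin{proof}
If $s=1$, then $L=\Sigma_1$. Let $s\geq 2$. By \eqref{eq:exp} and \eqref{eq:g},
$\chi(P_k)=-N_k(1-\sum 1/e)$, where $e$ runs over the exponents of the families
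which are not removed. These are $a_1,p_1$ for $k=1$; only $p_k$ for $1<k<s$;
and $p_s,n$ for $k=s$. So $\chi(P_k)<0$, except for the root in the P-case.
Now apply \ref{facts}(b), using \eqref{eq:fib} and \eqref{eq:P}.
\end{proof}

\section{From $L$ to the root and the exponents}

For $s\geq 2$, by \ref{can}, $L$ determines the pieces, their fibers and their
tree $\calt$. It remains to locate the root and to read the bases.

Call a family of $P_k$ {\em hidden} if it is not removed and has order 1.
Otherwise call it {\em visible}: it appears in the base as a set of boundary
circles or of cone points. Write $\kappa_k=\kappa(P_k)$.

\subsection{Lemma.}\label{kap} {\em Every piece satisfies $\kappa_k\leq N_k$.
If $k\geq 2$, then also $\hh_k\leq 2\kappa_k$.}

\begin{proof}
By \eqref{eq:g}, $\kappa_k$ is $N_k$ minus the total size of the hidden
families. If $k\geq 2$, the $x$-family is visible, and the $y$-family can be
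hidden only if $h_k=p_k\geq 2$. Whether it is hidden or not, we get
$\kappa_k\geq\hh_k-1$. Moreover $\kappa_k\geq 1$, since $\chi(P_k)<0$.
\end{proof}

\subsection{Proposition.}\label{root} {\em Assume $s\geq 2$. Let $P$ be a leaf
of $\calt$, let $Q$ be its neighbor, and let $\lambda$ be the longitude of $P$.
Then $P$ is the root if and only if
$$\beta(P):=\frac{\kappa(Q)\cdot\Delta(\lambda,\mbox{\rm fiber of }Q)}
{\kappa(P)\cdot\Delta(\lambda,\mbox{\rm fiber of }P)}\leq 1.$$
If no leaf is the root, then the root is the midpoint of any longest path in
$\calt$. In particular, $L$ determines the root.}

\begin{proof}
If $P$ is the root, then $h_s=1$, and $\lambda=\pm m_{s-1}$ by \ref{dec}(c). From
\ref{dec}(b) and \ref{kap},
$$\beta(P)=\frac{\kappa_{s-1}}{N_{s-1}}\cdot\frac{\hh_s}{\kappa_s}\cdot
\frac{1}{p_s}\leq 1\cdot 2\cdot\frac12=1.$$
Any other leaf has level 1. If $Q$ is its parent, then \eqref{eq:long},
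\ref{kap} and \eqref{eq:a} give
$$\beta(P)=\frac{N_1}{\kappa_1}\cdot\frac{\kappa_2}{\hh_2}\cdot
\frac{a_2}{a_1p_1}>1\cdot\frac12\cdot 2=1.$$
Otherwise we are in the P-case with $s=2$, $Q$ is a copy of $P$, and
$\beta(P)=(a_2-b)/b>1$ by \eqref{eq:P}.

If the root is not a leaf, at least two branches start from it, and all the
leaves are at the same distance from it. This gives the second statement.
\end{proof}

\subsection{Definition.}\label{deg} Let $s\geq 1$. A piece is {\em degenerate}
if its $x$- and $y$-families are both hidden. This means that it has level 1 and
$p_1q_1\,|\,n_1$. In that case
\begin{equation}\label{eq:deg}
p_1q_1=N_1,\qquad p_1+q_1=N_1+1-2g_1,
\end{equation}
so $N_1$ and $g_1$ determine $p_1<q_1$. Notice that S1 says: $s=1$ and $P_1$
is degenerate. Similarly, S2 says: $s=2$, $P_1$ is degenerate, and $\hh_2=1$. In
both families $l=n_1'$, and $g_1$ equals
$$g:=(p_1-1)(q_1-1)/2>0.$$

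\subsection{Lemma.}\label{read} {\em Suppose that we know the base orbifold of
a piece $P_k$, and which boundary circle, if any, leads towards the root. Then
we can decide whether $P_k$ is degenerate. If it is not, we can find $N_k$ and
the unordered list of the pairs (size, exponent) of the families which are not
removed.}

\begin{proof}
We can sort the boundary circles into families by hypothesis, and the cone
points by their orders, since $a_k',p_k',n_k'$ are pairwise coprime.

Suppose that $P_k$ is not degenerate. We claim that either all three families
are visible, or some visible family has size $c\geq 2$. Indeed, if the $x$-family
is hidden, then the $y$-family is visible, of size $\hh_k=a_k\geq 2$; and
symmetrically with $x$ and $y$ exchanged. If only the $z$-family is hidden, then
$k=s$ and $h_s\hh_s=n\geq 2$. This proves the claim.

In particular, the base has at least two boundary circles and cone points in
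total. A degenerate piece has at most one, so degeneracy can be recognized.

In the first case of the claim we simply count the three sizes. In the second,
by \eqref{eq:g}, they are $c$, $1+2g_k/(c-1)$ and $1$, and those not taken by
visible families belong to hidden ones, of order 1. The product of the sizes is
$N_k$, and \eqref{eq:exp} gives the exponents.
\end{proof}

\section{From $L$ back to $f$ and $n$}

We first exhibit the coincidences in S1 and S2. The main theorem will show
that there are no others.

\subsection{Example. The S1-coincidence.}\label{S1}
If $P_1$ is degenerate, the circle acts freely on $X_1$. Hence
$X_1=F\times S^1$, where $F$ has genus $g$ and one boundary circle. Orient $F$
so that $\partial F$ is the longitude $\lambda_1$. By \ref{dec}(b), the factor
$S^1$ is $\phi_1=m_1+n_1'\lambda_1$. Therefore, in both S1 and S2, {\em the triple
$(X_1,m_1,\lambda_1)$ depends only on $g$ and $l$.} This includes the orientation,
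which is fixed by the basis $m_1,\lambda_1$.

In S1, $L$ is $X_1$ filled along $m_1$, so the oriented link depends only on
$(g,l)$. For instance, $(p_1,q_1,n)=(3,7,21)$ and $(4,5,20)$ both give
$(g,l)=(6,1)$.

\subsection{Example. The S2-coincidence.}\label{S2}
We claim that in S2 the oriented link depends only on $g$, $l$, $a_2$ and the
unordered pair $\{p_2,n\}$.

Indeed, $L$ is obtained by gluing $h_2$ copies of $X_1$ to $P_2$, matching the
bases $m_1,\lambda_1$. The piece $P_2$, with these bases, depends only on
$(a_2,p_2,n)$. Since $a_2$ is prime to both $p_2$ and $n$, the same piece can be
formed for $(a_2,n,p_2)$. Exchanging $y$ and $z$ identifies the two, preserving
the orientation, the circle action and $\arg x$. So it preserves $\psi_1$, and
by \ref{dec}(c) it preserves $m_1$. It preserves $\lambda_1$ as well, because the
relation $\psi_1=a_2m_1+\mathrm{lcm}(p_2,n)\lambda_1$ of \ref{dec}(b) is
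symmetric in $p_2$ and $n$. With \ref{S1}, this proves the claim.

For instance, the Newton pairs $(3,7),(20,1)$ with $n=21$, and $(4,5),(21,1)$ with
$n=20$, give the same link: both have $g=6$, $l=1$ and $a_2=421$.

\subsection{Theorem.}\label{main} {\em Let $f$ be an irreducible plane curve
singularity, $n\geq 2$, and $L$ the link of $f+z^n$, considered with or without
its orientation.

(a) $L$ determines $s$, and whether $(f,n)$ belongs to S1, to S2, or to neither.

(b) Outside S1 and S2, $L$ determines the unordered triple $\{p_1,q_1,n\}$ if
$s=1$, and the Newton pairs and $n$ if $s\geq 2$.

(c) Two members of S1 have the same link if and only if they have the same
$(g,l)$. Two members of S2 have the same link if and only if they have the same
$(g,l,a_2,\{p_2,n\})$. In S2, a link arises from at most two choices of the
Newton pairs and $n$, and it can arise from two.

(d) In S1 and S2 the first Betti number of $L$ is positive, and $L$ together
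with the Milnor number determines the Newton pairs and $n$.

(e) In (a)--(d), knowing $L$ may be replaced by knowing the minimal good
resolution graph. This graph is star-shaped or a string of rational curves if
and only if $s=1$; then $f+z^n$ is an equisingular deformation of
$x^{q_1}+y^{p_1}+z^n$. It is a string of rational curves if and only if $s=1$
and $p_1=n=2$.}

\begin{proof}
By \ref{can}, $L$ tells us whether $s=1$. We prove (a), (b) and (c) in each of
the two cases.

\vspace{2mm}

\noindent {\bf (Case A)} {\em Assume that $s=1$.}
Suppose first that $L$ is a lens space, so that the base is a sphere with at most
two cone points. By \eqref{eq:g} the sizes are $N_1,1,1$. By \eqref{eq:exp} a
family of size $N_1$ has order equal to its exponent, hence it gives $N_1$ cone
points. If $N_1=1$, this yields three cone points, which is impossible. So
$N_1=2$, and the other two families have order 1 and exponent 2. Thus $p_1=n=2$,
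$L$ is the link of the $A_{q_1-1}$-singularity, and $q_1=|H_1(L,\bz)|$.

If $L$ is not a lens space, it determines its base by \ref{facts}(a). Then
\ref{read} recognizes S1, and outside S1 it gives $\{p_1,q_1,n\}$. In S1 the
base has genus $g$ and a single cone point of order $l$ (none if $l=1$). So $L$
determines $(g,l)$, and the converse is \ref{S1}.

\vspace{2mm}

\noindent {\bf (Case B)} {\em Assume that $s\geq 2$.}

\vspace{2mm}

\noindent {\bf (1)} {\em The tree and the bases.}
By \ref{root} we know the root. Hence we know $s$, the levels, the integers
$h_2,\dots,h_s$, and whether we are in the P-case. Lemma \ref{read} now gives
$$N_k\ \mbox{ and }\ \hh_k=N_k/h_k\ \ (k\geq 2),\qquad p_k\ \ (1<k<s),\qquad
\mbox{the pair }\{p_s,n\}.$$
(In the P-case, $N_s=p_s=n=2$ are known in advance.) The lemma also decides
whether $P_1$ is degenerate, so S2 is recognized. If $P_1$ is not degenerate, it
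gives $N_1$ and $p_1<q_1$. Finally, \eqref{eq:long} gives $a_2,\dots,a_s$; in the
P-case we use \eqref{eq:P} for $a_s$.

Two things are still missing: which member of $\{p_s,n\}$ is $n$, and the first
Newton pair when $P_1$ is degenerate. Neither question arises in the P-case,
where $n=p_s$ and $n_1=1$. So we exclude this case from now on.

\vspace{2mm}

\noindent {\bf (2)} {\em The integers $n$ and $p_s$.}
For $k=s-1$, formula \eqref{eq:fib} reads
$$N_s\,\Delta(\phi_{s-1},\psi_{s-1})=a_s\cdot\frac{n}{N_{s-1}}
-np_s\cdot\Delta(\lambda_{s-1},\phi_{s-1}).$$
The product $np_s$ is known, so we obtain $n/N_{s-1}$. If $P_{s-1}$ is not
degenerate, then $N_{s-1}$ is known, and we get $n$. If $\hh_s>1$, then \ref{read}
already distinguishes $p_s$ from $n$, since their families have sizes $\hh_s$ and
$1$. The only remaining case is S2.

\vspace{2mm}

\noindent {\bf (3)} {\em The first pair, when $P_1$ is degenerate.}
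Now $N_1=a_1p_1$, and for $k=1$ formula \eqref{eq:fib} reads
$$N_2\,\Delta(\phi_1,\psi_1)=n_2a_2/N_1-n_2p_2.$$
Once $n$ and $p_s$ are known, so are $p_2$ and $n_2=n/(h_3\cdots h_s)$. Then this
equation gives $N_1$, and \eqref{eq:deg} gives $p_1$ and $q_1$. This completes (a)
and (b).

In S2 there are at most two choices of $n$ in $\{p_2,n\}$, and we have just seen
that each determines all the data. Moreover, $L$ determines the genus $g$, the
integer $a_2$, the pair $\{p_2,n\}$ and, by step (2), $l=n/(N_1h_2)$. Together with
\ref{S2}, this proves (c).

\vspace{2mm}

\noindent {\bf Proof of (d).} The base of $P_1$ has genus $g>0$. Over a
non-separating curve in it lies a non-separating torus of $L$, so $b_1(L)>0$. By
\eqref{eq:mu},
$$\mu=2g(n-1)\ \mbox{ in S1},\qquad
\mu=2g\,np_2+(a_2-1)(n-1)(p_2-1)-2g\,p_2\ \mbox{ in S2}.$$
In S1 this gives $n$, hence $N_1=n/l$, and \eqref{eq:deg} applies. In S2 the first
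two terms are symmetric in $n$ and $p_2$, so they are determined by $L$. Hence
$\mu$ gives $p_2$, and step (3) applies.

\vspace{2mm}

\noindent {\bf Proof of (e).} The oriented link and the minimal good resolution
graph determine each other \cite{Ne}. Plumbing along a star-shaped graph or a
string gives a Seifert manifold, which forces $s=1$ by \ref{can}. Conversely,
let $s=1$. In suitable coordinates $f$ is $x^{q_1}+y^{p_1}$ plus terms of higher
weight, so $f+z^n$ is a deformation of positive weight, hence an equisingular
one, of the Brieskorn polynomial. As $L=\Sigma_1$, the two have the same graph,
which is star-shaped or a string \cite{OW}. A string of rational curves gives a
lens space, so it requires $p_1=n=2$ by Case A. For these values the graph is the
string $A_{q_1-1}$.
\end{proof}

\end{document}
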